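# A Lagrangian Approach to the Leader-Follower Stochastic LQ Game with Asymmetric Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Wang and Xiong (2016) gave a state feedback representation of the open-loop Stackelberg equilibrium of a linear-quadratic game in which the follower sees only a noisy signal, provided that a system of Riccati equations is solvable. Two examples show that their formulas need correction. We prove the corrected representation for their full model by a short argument: the equilibrium is the critical point of one quadratic functional, and one decoupling step gives the feedback. We also prove that the resulting Riccati equations are solvable on every finite horizon, so the solvability hypothesis can be removed.

## 1 Introduction

We write $\mathcal S^n$ for the symmetric $n\times n$ matrices and $\top$ for transposition. For a process, $\|\xi\|^2=\mathbb E\int|\xi|^2dt$. The notation $a\lesssim b$ means $a\le kb$, with $k$ depending only on the data of the game. Time arguments are usually omitted. The abbreviations LQ, SDE and BSDE stand for linear-quadratic, stochastic differential equation and backward SDE. We use the standard existence, uniqueness and $L^2$ estimates for linear SDEs and BSDEs with bounded coefficients [17, Chapters 1 and 7].

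### 1.1 Motivation

The main result of Shi, Wang and Xiong [7] is their Theorem 3.2, together with the follower's control obtained from their Theorem 3.1. It expresses the equilibrium as a linear feedback of a doubled state and its filter, plus an offset that solves a BSDE. Two scalar examples show what has to be changed before it can be proved. In both, $W$ and $\widetilde W$ are independent Brownian motions, the follower chooses $u_1$ after observing $Y$, and the leader chooses $u_2$ with complete information.

*Example 1.1* (The follower's gain). Let $Y=\widetilde W$ and
$$dx=u_1dt+x\,dW,\qquad x(0)=1,\qquad 2J_1=\mathbb E\Big[\int_0^1u_1^2dt+x(1)^2\Big].$$
The follower's Riccati equation in [7] is $\dot P=P^2-P$, $P(1)=1$. Thus $P\equiv1$, and the proposed control is $u_1=-\mathrm e^{-t}$. For deterministic $u_1$, however, the mean $\bar x=\mathbb Ex$ satisfies
$$2J_1=\int_0^1\big(\dot{\bar x}^2+\mathrm e^{1-t}\bar x^2\big)dt+\bar x(1)^2 .$$
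The Euler–Lagrange equation $\ddot{\bar x}=\mathrm e^{1-t}\bar x$ fails for $\bar x=\mathrm e^{-t}$, so the proposed control is not optimal.

*Example 1.2* (The leader's offset). Let $b_2,\gamma,b_1\ge0$ be continuous functions of unit $L^2$ norm, supported in $[0,1]$, $[1,2]$, $[2,3]$ respectively. For $g>0$, and for $h=0$ or $h=\gamma$, consider
$$dx=(b_1u_1+b_2u_2)dt+\gamma x\,dW,\quad x(0)=1,\qquad dY=h(t)\Big(\int_0^t\gamma\,dW\Big)dt+d\widetilde W,$$
$$2J_i=\mathbb E\Big[\int_0^3u_i^2dt+g\,x(3)^2\Big],\qquad i=1,2.$$
Then $x(2)=x(1)\Xi$, where $\Xi=\exp(\int_1^2\gamma\,dW-\frac12)$. Put $\zeta=\mathbb E[x(2)|\mathcal F^Y_2]$. The follower's first-order condition $u_1+gb_1\mathbb E[x(3)|\mathcal F^Y_t]=0$ is solved by $u_1=-gb_1\zeta/(1+g)$. Since $\Xi$ and the increments of $Y$ on $[1,2]$ are jointly independent of the past at time $1$,
$$\mathbb E\,x(3)^2=\mathrm e\,\mathbb E\,x(1)^2-\lambda\mu\,\mathbb E\big|\mathbb E[x(1)|\mathcal F_1^Y]\big|^2,$$
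where $\lambda=1-(1+g)^{-2}$ and $\mu=\mathbb E|\mathbb E[\Xi|\mathcal F^Y_2]|^2\le\mathrm e$. By Jensen's inequality the leader's optimal control is deterministic, and it equals
$$u_2=-\frac{\rho}{1+\rho}\,b_2,\qquad \rho=g(\mathrm e-\lambda\mu).$$
For $h=0$ we have $\mu=1$. For $h=\gamma$ we have $\mu>1$, because $\Xi$ and $Y(2)$ have covariance $\int_1^2\gamma(t)\int_1^t\gamma^2ds\,dt>0$. The optimal control therefore depends on $h$.

The control in [7, Theorem 3.2] does not. Its gains and closed-loop equations do not involve $h$, and its offset vanishes when the state has no $d\widetilde W$ term. The hypotheses of that theorem hold here for small $g$, since its Riccati system has the zero solution at $g=0$.

The first discrepancy arises because the follower's BSDE in [7] has no $dW$ term, although its driver depends on $W$. The second arises because the filtering equation there omits a conditional covariance, called $\Gamma$ below.

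### 1.2 Problem Formulation

Let $(W,\widetilde W)$ be a two-dimensional Brownian motion on $[0,T]$, with augmented filtration $(\mathcal F_t)$. The model of [7, Section 3] is
$$
\begin{aligned}
dx&=(Ax+B_1u_1+B_2u_2)dt+(Cx+D_1u_1+D_2u_2)dW+\widetilde C\,d\widetilde W, & x(0)&=x_0,\\
d\widetilde x&=C_1\widetilde x\,dt+C_2\,dW+C_3\,d\widetilde W, & \widetilde x(0)&=\widetilde x_0,\\
dY&=h^\top\widetilde x\,dt+d\widetilde W, & Y(0)&=0,
\end{aligned}\tag{1}
$$
with $x,\widetilde x\in\mathbb R^n$ and $u_i\in\mathbb R^{m_i}$. Player $i$ minimizes
$$J_i(u_1,u_2)=\frac12\mathbb E\Big[\int_0^T\big(\langle Q_ix,x\rangle+\langle N_iu_i,u_i\rangle\big)dt+\langle G_ix(T),x(T)\rangle\Big].\tag{2}$$
All coefficients are deterministic, measurable and bounded, and $Q_i,N_i,G_i$ are symmetric.

Let $(\mathcal F^Y_t)$ be the augmented filtration of $Y$, which does not depend on the controls. For a process $\xi$, put
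$$\hat\xi(t)=\mathbb E[\xi(t)|\mathcal F^Y_t],\qquad\check\xi=\xi-\hat\xi.$$
The follower's space $\mathcal U_1$ consists of the square-integrable $\mathcal F^Y_t$-progressive controls. The leader's space $\mathcal U_2$ consists of the square-integrable $\mathcal F_t$-progressive controls.

**Problem of the follower.** Given $u_2\in\mathcal U_2$, find a minimizer $\alpha(u_2)$ of $J_1(\cdot,u_2)$ over $\mathcal U_1$.

**Problem of the leader.** Find a minimizer $u_2^*$ of $j(u_2):=J_2(\alpha(u_2),u_2)$ over $\mathcal U_2$.

The pair $(\alpha(u_2^*),u_2^*)$ is an *open-loop Stackelberg equilibrium*. In [7], controls must also have bounded moments of all orders. Such controls are dense in $\mathcal U_1$ and $\mathcal U_2$, so any equilibrium in that class is an equilibrium in ours.

We assume the following, for some $\delta>0$.

**(A1)** *The equation*
$$\dot P+PA+A^\top P+C^\top PC+Q_1=(PB_1+C^\top PD_1)\widetilde N^{-1}(PB_1+C^\top PD_1)^\top,\qquad P(T)=G_1,$$
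*has a solution on $[0,T]$ with $\widetilde N:=N_1+D_1^\top PD_1\ge\delta I$.*

**(A2)** *$Q_2\ge0$, $G_2\ge0$ and $N_2\ge\delta I$.*

These are assumptions (A3.2)–(A3.4) of [7], with two points made explicit. First, positivity is uniform in time, as it is automatically for continuous coefficients. Second, $N_2$ is positive and not merely invertible. The convexity argument in [7] needs this: if $N_2=-I$ and $Q_2=G_2=0$, the leader has no minimizer.

We do not need assumptions (A3.1), (A3.5) and (A3.6) of [7], or the assumed solvability of the leader's Riccati system.

### 1.3 Literature Review and Contributions of This Paper

Deterministic LQ Stackelberg games were treated in Hilbert space by Simaan and Cruz [10]; see also Freiling, Jank and Lee [2]. Yong [15] introduced the usual method for stochastic games. One decouples the follower's problem by a Riccati equation, treats the resulting forward-backward system as the leader's state, applies a maximum principle, and decouples again in doubled dimension.

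The paper [7] adds a change of measure and filtering to this scheme. Later work on asymmetric information [5, 8, 9, 18] also solves the two players' problems in succession, and Li et al. [4] treat a Gaussian model with nested observations. Solvability of the leader's Riccati system is left open in [7], and for a related system in [9].

Several of our ingredients are known. Attaching a multiplier to the follower's first-order condition is standard in bilevel optimization. With complete information and uncontrolled diffusion, Bensoussan, Chen and Sethi [1] double the state without first using the follower's Riccati equation. Our two Riccati equations have the form found by Yong [16] for mean-field control, and by Li et al. [3] for one partially informed player. The splitting into filter and error is used by Sun and Xiong [13]. Deriving Riccati solvability from operator bounds is an idea of Sun, Li and Yong [12], used for zero-sum games by Sun [11].

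The contributions of this paper are as follows.

(i) We regard the multiplier as a third control. The game becomes one unconstrained quadratic problem, which is decoupled once. No change of measure, feedback formula for the follower's response, or maximum principle for conditional mean-field systems is needed.

(ii) We obtain the correct representation for the whole model (1). It is explicit when $h=0$ or $C_2=0$. In general its offset is coupled to the state through $\Gamma$, and we prove that the coupled system has exactly one solution.

(iii) We prove that the Riccati equations are globally solvable under (A1) and (A2).

Section 2 constructs the Lagrangian. Subsection 3.1 proves the representation, and Subsection 3.2 solves the Riccati equations. Section 4 concludes.

## 2 Lagrangian Characterization of the Stackelberg Equilibrium

The state is a continuous affine function of the controls. Hence $J_1$ and $J_2$ are continuous quadratic functionals on $\mathcal U_1\times\mathcal U_2$. We write $\nabla_1,\nabla_2$ for partial gradients in these Hilbert spaces.

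### 2.1 The Follower's Problem

Write $\nabla_1J_1(u_1,u_2)=Mu_1+M_{12}u_2+\nabla_1J_1(0,0)$, where $M$ and $M_{12}$ are bounded operators and $M$ is self-adjoint. A variation $w\in\mathcal U_1$ of the follower's control changes the state by $p$, where
$$dp=(Ap+B_1w)dt+(Cp+D_1w)dW,\qquad p(0)=0.\tag{3}$$

**Proposition 2.1.** *Under (A1), $\|w\|^2\lesssim\langle Mw,w\rangle$. Consequently $\alpha(u_2)$ exists and is the unique zero of $\nabla_1J_1(\cdot,u_2)$. The map $\alpha$ is affine, with linear part $-M^{-1}M_{12}$.*

*Proof.* Put $\Theta=\widetilde N^{-1}(B_1^\top P+D_1^\top PC)$ and $v=w+\Theta p$. Itô's formula for $\langle Pp,p\rangle$ gives
$$\langle Mw,w\rangle=\mathbb E\int_0^T\langle\widetilde Nv,v\rangle dt\ge\delta\|v\|^2.$$
Substituting $w=v-\Theta p$ in (3) gives $\|p\|\lesssim\|v\|$, and hence $\|w\|\lesssim\|v\|$. $\square$

### 2.2 The Leader's Problem

On $\mathcal U=\mathcal U_1\times\mathcal U_1\times\mathcal U_2$, define
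$$L(U)=J_2(u_1,u_2)+\langle\nabla_1J_1(u_1,u_2),w\rangle,\qquad U=(u_1,w,u_2).$$
Let $\mathbb H$ be the Hessian of $L$, so that $\nabla L(U)=\mathbb HU+\nabla L(0)$.

**Proposition 2.2.** *Under (A1) and (A2), the game has a unique equilibrium and $L$ has a unique critical point. The components $(u_1,u_2)$ of the critical point form the equilibrium. Moreover, $\mathbb H$ has a bounded inverse.*

*Proof.* By (A2), the Hessian of the quadratic functional $j$ is at least $\delta I$. Thus $j$ has a unique minimizer, which is the unique zero of $\nabla j$. Now
$$\nabla_wL=\nabla_1J_1,\qquad\nabla_{u_1}L=\nabla_1J_2+Mw,\qquad\nabla_{u_2}L=\nabla_2J_2+M_{12}^*w.$$
The first expression vanishes exactly when $u_1=\alpha(u_2)$, and the second exactly when $w=-M^{-1}\nabla_1J_2$. With these values the third equals
$$\nabla_2J_2-M_{12}^*M^{-1}\nabla_1J_2=\nabla j(u_2).$$
This proves the assertions about the critical point. The same elimination solves $\mathbb HU=V$ for any $V\in\mathcal U$, and it inverts only $M$ and the Hessian of $j$. $\square$

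**Remark 2.1.** Both proofs apply on any interval $[s,T]$, with constants independent of $s$ and of the observation. We fix one constant $\kappa$ such that $\|\mathbb H^{-1}\|\le\kappa$ in all these cases.

The functional $L$ is itself an LQ cost. Put $X=(x,p)$, $c=(\widetilde C,0)$, and
$$\mathcal A=\begin{pmatrix}A&0\\0&A\end{pmatrix},\quad
\mathcal C=\begin{pmatrix}C&0\\0&C\end{pmatrix},\quad
\mathcal B=\begin{pmatrix}B_1&0&B_2\\0&B_1&0\end{pmatrix},\quad
\mathcal D=\begin{pmatrix}D_1&0&D_2\\0&D_1&0\end{pmatrix},$$
$$\mathcal Q=\begin{pmatrix}Q_2&Q_1\\Q_1&0\end{pmatrix},\quad
\mathcal G=\begin{pmatrix}G_2&G_1\\G_1&0\end{pmatrix},\quad
\mathcal N=\begin{pmatrix}0&N_1&0\\N_1&0&0\\0&0&N_2\end{pmatrix},\quad
\iota=\begin{pmatrix}0\\0\\I_{m_2}\end{pmatrix}.$$
Then (1)–(3) give
$$dX=(\mathcal AX+\mathcal BU)dt+(\mathcal CX+\mathcal DU)dW+c\,d\widetilde W,\qquad X(0)=(x_0,0),\tag{4}$$
$$L(U)=\frac12\mathbb E\Big[\int_0^T\big(\langle\mathcal QX,X\rangle+\langle\mathcal NU,U\rangle\big)dt+\langle\mathcal GX(T),X(T)\rangle\Big].\tag{5}$$
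Every $U\in\mathcal U$ has the form $U=\hat U+\iota\check u_2$. The orthogonal projection onto $\mathcal U$ is $V\mapsto\hat V+\iota\iota^\top\check V$.

## 3 State Feedback Representation of the Equilibrium

### 3.1 The Feedback Law

We locate the critical point of (5) in three steps.

*Step 1.* (The gradient)

Given $U\in\mathcal U$, let $(\Phi,Z,\widetilde Z)$ solve
$$-d\Phi=(\mathcal A^\top\Phi+\mathcal C^\top Z+\mathcal QX)dt-Z\,dW-\widetilde Z\,d\widetilde W,\qquad\Phi(T)=\mathcal GX(T).\tag{6}$$
If a variation $U'$ of the control changes the state by $X'$, Itô's formula for $\langle\Phi,X'\rangle$ gives
$$\langle\nabla L(U),U'\rangle=\mathbb E\int_0^T\langle\mathcal NU+\mathcal B^\top\Phi+\mathcal D^\top Z,U'\rangle dt.\tag{7}$$

*Step 2.* (The filter)

We use the classical filtering equation [6, Theorem 8.1] in the following form. Suppose that $dX=a\,dt+b\,dW+c\,d\widetilde W$, with deterministic initial value, and that $dY=\eta\,dt+d\widetilde W$, where $a,b,c,\eta$ are square-integrable and progressive. Then
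$$d\hat X=\hat a\,dt+\big(\hat c+\widehat{X\check\eta}\big)(dY-\hat\eta\,dt).$$
In our model, put
$$\varepsilon=h^\top(\widetilde x-\hat{\widetilde x}),\qquad\Gamma(t)=\mathbb E[X(t)\varepsilon(t)|\mathcal F^Y_t].$$
The filter of (4) is then
$$d\hat X=(\mathcal A\hat X+\mathcal B\hat U)dt+(c+\Gamma)(d\widetilde W+\varepsilon\,dt).\tag{8}$$

Since $(\widetilde x,Y)$ is Gaussian, $\varepsilon(t)$ is independent of $\mathcal F^Y_t$, and $\sigma^2=\sup_t\mathbb E\varepsilon(t)^2$ is finite. The conditional Cauchy–Schwarz inequality gives $\|\Gamma\|\le\sigma\|X\|$ and $\|\Gamma\varepsilon\|\le\sigma^2\|X\|$. All the terms below are therefore square-integrable.

*Step 3.* (Decoupling)

For $\mathcal S^{2n}$-valued functions $\Pi$ and $\Sigma$, put
$$R=\mathcal N+\mathcal D^\top\Pi\mathcal D,\qquad S=\mathcal B^\top\Sigma+\mathcal D^\top\Pi\mathcal C,$$
$$R_2=\iota^\top R\iota,\qquad S_2=\iota^\top(\mathcal B^\top\Pi+\mathcal D^\top\Pi\mathcal C),$$
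$$F(V)=\dot V+V\mathcal A+\mathcal A^\top V+\mathcal C^\top\Pi\mathcal C+\mathcal Q.$$
Our Riccati equations are
$$F(\Pi)=S_2^\top R_2^{-1}S_2,\qquad\Pi(T)=\mathcal G,\tag{9}$$
$$F(\Sigma)=S^\top R^{-1}S,\qquad\Sigma(T)=\mathcal G.\tag{10}$$
A solution is required to be Lipschitz, with the relevant inverse bounded. The gains are $K_2=R_2^{-1}S_2$ and $K=R^{-1}S$.

**Lemma 3.1.** *Let $\Pi$ solve (9). Let $\Sigma$ be any symmetric Lipschitz function with $\Sigma(T)=\mathcal G$, and put $\Lambda=\Sigma-\Pi$. For $U\in\mathcal U$, define $\varphi,\psi,\widetilde\psi$ by*
$$\Phi=\Pi X+\Lambda\hat X+\varphi,\qquad Z=\Pi(\mathcal CX+\mathcal DU)+\psi,\qquad\widetilde Z=\Pi c+\Lambda(c+\Gamma)+\widetilde\psi,\tag{11}$$
*and put $\theta=\mathcal B^\top\varphi+\mathcal D^\top\psi$. Then*
$$-d\varphi=(\mathcal A^\top\varphi+\mathcal C^\top\psi+f)dt-\psi\,dW-\widetilde\psi\,d\widetilde W,\qquad\varphi(T)=0,\tag{12}$$
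*where*
$$f=F(\Sigma)\hat X+S^\top\hat U+S_2^\top(\check u_2+K_2\check X)+\Lambda(c+\Gamma)\varepsilon.\tag{13}$$
*Moreover,*
$$\nabla L(U)=\big(R\hat U+S\hat X+\hat\theta\big)+\iota\big(R_2\check u_2+S_2\check X+\iota^\top\check\theta\big).\tag{14}$$

*Proof.* Put $S_0=\mathcal B^\top\Pi+\mathcal D^\top\Pi\mathcal C$, so that $S=S_0+\mathcal B^\top\Lambda$ and $S_2=\iota^\top S_0$. Apply Itô's formula to $\varphi=\Phi-\Pi X-\Lambda\hat X$, using (4), (6) and (8). The martingale integrands are $\psi$ and $\widetilde\psi$, and the $dt$ coefficient of $-d\varphi$ is
$$\mathcal A^\top\Phi+\mathcal C^\top Z+\mathcal QX+\dot\Pi X+\Pi(\mathcal AX+\mathcal BU)+\dot\Lambda\hat X+\Lambda(\mathcal A\hat X+\mathcal B\hat U)+\Lambda(c+\Gamma)\varepsilon.$$
By (11), this equals
$$\mathcal A^\top\varphi+\mathcal C^\top\psi+F(\Pi)\check X+F(\Sigma)\hat X+S_0^\top U+\Lambda\mathcal B\hat U+\Lambda(c+\Gamma)\varepsilon.$$
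Substituting $U=\hat U+\iota\check u_2$ and $F(\Pi)=S_2^\top K_2$ gives (12) and (13). Again by (11),
$$\mathcal NU+\mathcal B^\top\Phi+\mathcal D^\top Z=(R\hat U+S\hat X)+(R\iota\check u_2+S_0\check X)+\theta.$$
By (7), the projection of this process onto $\mathcal U$ is $\nabla L(U)$. This is (14). $\square$

Now let $\Sigma$ solve (10). The two brackets in (14) vanish exactly when
$$\hat U=-K\hat X-R^{-1}\hat\theta,\qquad\check u_2=-K_2\check X-R_2^{-1}\iota^\top\check\theta.\tag{15}$$
Whenever (15) holds, (13) is the same as
$$f=-K^\top\hat\theta-K_2^\top\iota^\top\check\theta+(\Sigma-\Pi)(c+\Gamma)\varepsilon.\tag{16}$$
We have reached the corrected form of [7, Theorem 3.2]. The objects $\Pi$, $\Sigma-\Pi$ and $\varphi$ play the roles of $\mathcal P_1$, $\mathcal P_2$ and $\mathcal P_3$ there.

**Theorem 3.1.** *Assume (A1) and (A2), and let $(\Pi,\Sigma)$ solve (9) and (10). Such a pair always exists, by Theorem 3.2 below.*

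*(a) The closed-loop system (4), (12), (15), (16), with $\theta=\mathcal B^\top\varphi+\mathcal D^\top\psi$, has exactly one square-integrable adapted solution with $U\in\mathcal U$. The first and third components of $U$ form the unique open-loop Stackelberg equilibrium. The corresponding solution of (6) is given by (11).*

*(b) Suppose that $\varepsilon\equiv0$, which holds if $h=0$ or $C_2=0$. Then the offset vanishes, and*
$$U=-K\hat X-\iota K_2(X-\hat X),\qquad d\hat X=(\mathcal A-\mathcal BK)\hat X\,dt+c\,d\widetilde W,\quad\hat X(0)=(x_0,0).\tag{17}$$
*In this case $\sup_t\mathbb E|U(t)|^k<\infty$ for every $k\ge1$.*

*Proof.* (a) Let $U$ be the critical point from Proposition 2.2. Lemma 3.1 gives (12), (15) and (16), so a solution exists.

Conversely, take any solution. By (15), its source term (16) equals (13). Uniqueness for the linear BSDE (12) with this given source shows that $(\varphi,\psi,\widetilde\psi)$ is the triple defined by (11). Then (14) and (15) give $\nabla L(U)=0$, and Proposition 2.2 applies.

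(b) If $C_2=0$, then $d\widetilde x=(C_1-C_3h^\top)\widetilde x\,dt+C_3\,dY$. Hence $\widetilde x$ is $\mathcal F^Y_t$-adapted and $\varepsilon=0$. Whenever $\varepsilon=0$, we have $\Gamma=0$, and $\widetilde W=Y-\int h^\top\hat{\widetilde x}\,dt$ is $\mathcal F^Y_t$-adapted.

For any square-integrable $\mathcal F^Y_t$-progressive $V$, solve
$$d\bar X=(\mathcal A\bar X+\mathcal BV)dt+c\,d\widetilde W,\qquad\bar X(0)=X(0),$$
and then solve the linear SDE (4) with $U=V-\iota K_2(X-\bar X)$. This $U$ belongs to $\mathcal U$. By (8), $\hat X-\bar X$ solves the homogeneous equation $\dot y=(\mathcal A-\mathcal B\iota K_2)y$ with zero initial value. Therefore
$$\hat X=\bar X,\qquad\hat U=V,\qquad\check u_2=-K_2\check X.\tag{18}$$
Take $V=-K\bar X$, with $\bar X$ solving the SDE in (17). This control, together with $\varphi=\psi=\widetilde\psi=0$, solves the system in (a). The moment bounds are the usual ones for linear SDEs with bounded coefficients. $\square$

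### 3.2 Solvability of the Riccati Equations

The matrices $\mathcal Q,\mathcal G,\mathcal N$ are indefinite, so the standard theory does not apply to (10). We use the bound on $\mathbb H^{-1}$ instead. Equations (9) and (10) do not involve $h$, $\widetilde C$ or $x_0$. We may therefore take $h=0$ and $\widetilde C=0$ throughout this subsection.

*Step 1.* (The equation for $\Pi$)

Write $\Pi$ in $n\times n$ blocks, with $\Pi_{21}=\Pi_{12}^\top$. Then
$$R_2=N_2+D_2^\top\Pi_{11}D_2,\qquad S_2=\big(B_2^\top\Pi_{11}+D_2^\top\Pi_{11}C,\ \ B_2^\top\Pi_{12}+D_2^\top\Pi_{12}C\big).$$
The $(1,1)$ block of (9) is the ordinary stochastic Riccati equation for the leader acting alone. On any interval $[s,T]$ where it has a solution with $R_2>0$, completing the square identifies $\langle\Pi_{11}(s)\xi,\xi\rangle$ with the minimum of a nonnegative cost. Comparing with the zero control gives $0\le\Pi_{11}(s)\lesssim I$, and hence $R_2\ge\delta I$. The local solution thus extends to $[0,T]$.

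Given $\Pi_{11}$, the $(1,2)$ block is a linear equation for $\Pi_{12}$. Given both, the $(2,2)$ block is linear in $\Pi_{22}$. So (9) has a unique solution.

*Step 2.* (Invertibility of $R$)

Take $x_0=0$, so that $\nabla L(U)=\mathbb HU$. Fix a vector $a\in\mathbb R^{2m_1+m_2}$ and an interval $[t,t+\tau]\subset[0,T]$. Let $U$ be the control in (18) with $V=a\mathbf 1_{[t,t+\tau]}$; its construction uses only $\Pi$. Then $\hat X$ is deterministic, and $\sup|\hat X|\lesssim\tau|a|$.

Apply Lemma 3.1 with $\Sigma=\Pi$. The source $f=F(\Pi)\hat X+S^\top V$ is deterministic, with $\int_0^T|f|\,dt\lesssim\tau|a|$. Hence $\psi=0$, and $\theta=\mathcal B^\top\varphi$ is deterministic and $O(\tau)$ uniformly in time. By (14), $\mathbb HU=RV+O(\tau)$. Consequently
$$\sqrt\tau\,|a|=\|\hat U\|\le\|U\|\le\kappa\|\mathbb HU\|\le\kappa\Big(\int_t^{t+\tau}|R(r)a|^2dr\Big)^{1/2}+O(\tau).$$
Divide by $\sqrt\tau$ and let $\tau\downarrow0$. Lebesgue's differentiation theorem gives $|a|\le\kappa|R(t)a|$ for almost every $t$, simultaneously for $a$ in a countable dense set, and hence for all $a$. Thus $R^{-1}$ exists almost everywhere and has operator norm at most $\kappa$.

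*Step 3.* (The equation for $\Sigma$)

Now (10) is a quadratic ordinary differential equation with bounded measurable coefficients. It has a unique maximal solution backward from $T$, and this solution is symmetric. Suppose that it exists on $[s,T]$.

Consider (4) and (5) on $[s,T]$, starting from an arbitrary $X(s)=\xi\in\mathbb R^{2n}$. The Hessian does not depend on $\xi$, so Remark 2.1 applies. Also $\|\nabla L(0)\|\lesssim|\xi|$ by (7).

Let $U$ be the feedback control (17), started from $\xi$. Then $f=0$ in (13), so $\varphi=\psi=0$. By (14) and (11),
$$\nabla L(U)=0,\qquad\Phi(s)=\Sigma(s)\xi.$$
The first identity gives $\|U\|\le\kappa\|\nabla L(0)\|\lesssim|\xi|$. The estimates for (4) and (6) then give
$$|\Sigma(s)\xi|^2=\mathbb E|\Phi(s)|^2\lesssim|\xi|^2+\|U\|^2\lesssim|\xi|^2,$$
with constants independent of $s$. The maximal solution is therefore bounded, and it exists on all of $[0,T]$. The three steps prove the following result.

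**Theorem 3.2.** *Under (A1) and (A2), equations (9) and (10) have a unique solution $(\Pi,\Sigma)$ on $[0,T]$. It satisfies $R_2\ge\delta I$, and $R^{-1}$ is essentially bounded.*

## 4 Concluding Remarks

Under (A1) and (A2), the game of [7] has a unique open-loop Stackelberg equilibrium, given by (15) with gains from two globally solvable Riccati equations. The representation rests only on the elimination in Proposition 2.2 and the computation in Lemma 3.1.

Theorem 3.1 is a corrected statement, because the printed formulas of [7] are false by Examples 1.1 and 1.2. When $\varepsilon\equiv0$, it gives an explicit feedback in the admissible class of [7]. When $\varepsilon\not\equiv0$, the offset is part of a uniquely solvable forward-backward system, and we have proved square integrability of the equilibrium but not bounds on all its moments. The coupling term $\Gamma$ cannot be discarded: in Example 1.2 we have $c=0$, so discarding it would make the offset zero and the leader's control independent of $h$. Higher moments and the numerical computation of the offset in this case remain to be studied.

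## References

[1] Bensoussan, A., Chen, S., & Sethi, S.P. (2015). The maximum principle for global solutions of stochastic Stackelberg differential games. *SIAM J. Control Optim.*, **53**(4), 1956–1981.

[2] Freiling, G., Jank, G., & Lee, S.R. (2001). Existence and uniqueness of open-loop Stackelberg equilibria in linear-quadratic differential games. *J. Optim. Theory Appl.*, **110**(3), 515–544.

[3] Li, X., Wang, G., Xiong, J., & Zhang, H. (2024). Weak closed-loop solvability of linear quadratic stochastic optimal control problems with partial information. arXiv:2409.16924.

[4] Li, Z., Marelli, D., Fu, M., & Zhang, H. (2023). LQG differential Stackelberg game under nested observation information patterns. *IEEE Trans. Autom. Control*, **68**, 5111–5118.

[5] Lin, J., & Shi, J. (2026). A partially observed stochastic linear Stackelberg differential game with Poisson jumps under mean-variance criteria. arXiv:2601.17362.

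[6] Liptser, R.S., & Shiryayev, A.N. (1977). *Statistics of Random Processes I*. Springer-Verlag, New York.

[7] Shi, J., Wang, G., & Xiong, J. (2016). Leader-follower stochastic differential game with asymmetric information and applications. *Automatica*, **63**, 60–73. Statements and numbering refer to arXiv:1509.03982.

[8] Shi, J., Wang, G., & Xiong, J. (2017). Linear-quadratic stochastic Stackelberg differential game with asymmetric information. *Sci. China Inf. Sci.*, **60**, doi:10.1007/s11432-016-0654-y.

[9] Shi, J., Wang, G., & Xiong, J. (2020). Stochastic linear quadratic Stackelberg differential game with overlapping information. *ESAIM: COCV*, **26**, 83.

[10] Simaan, M., & Cruz, J.B., Jr. (1973). On the Stackelberg strategy in nonzero-sum games. *J. Optim. Theory Appl.*, **11**(5), 533–555.

[11] Sun, J. (2021). Two-person zero-sum stochastic linear-quadratic differential games. *SIAM J. Control Optim.*, **59**(3), 1804–1829.

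[12] Sun, J., Li, X., & Yong, J. (2016). Open-loop and closed-loop solvabilities for stochastic linear quadratic optimal control problems. *SIAM J. Control Optim.*, **54**(5), 2274–2308.

[13] Sun, J., & Xiong, J. (2022). Stochastic linear-quadratic optimal control with partial observation. arXiv:2202.13632.

[14] Wonham, W.M. (1968). On a matrix Riccati equation of stochastic control. *SIAM J. Control*, **6**(4), 681–697. (The classical source for the type of equation satisfied by $\Pi_{11}$.)

[15] Yong, J. (2002). A leader-follower stochastic linear quadratic differential game. *SIAM J. Control Optim.*, **41**(4), 1015–1041.

[16] Yong, J. (2013). Linear-quadratic optimal control problems for mean-field stochastic differential equations. *SIAM J. Control Optim.*, **51**(4), 2809–2838.

[17] Yong, J., & Zhou, X.Y. (1999). *Stochastic Controls: Hamiltonian Systems and HJB Equations*. Springer-Verlag, New York.

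[18] Zheng, Y., & Shi, J. (2020). Stackelberg stochastic differential game with asymmetric noisy observations. arXiv:2007.05813.
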